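\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\title{Correlation Matrices of Ising Ferromagnets\\ Have No Efficient Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
An Ising ferromagnet on $n$ spins has an $n\times n$ matrix of pair correlations. The problem of characterizing such correlations goes back to Kelly and Sherman. For boundary spins of planar ferromagnets it was solved by Galashin and Pylyavskyy, with determinantal inequalities of degree at most $n$. We prove that the correlation matrices of general ferromagnets admit no answer of this kind. Every description by finitely many polynomial inequalities contains a polynomial of degree at least $3^{\lfloor (n-3)/2\rfloor}$, and it is $\#\mathrm{P}$-hard to decide whether a rational matrix is the correlation matrix of a ferromagnet. Both statements hold already at high temperature. The problem becomes tractable if an inverse polynomial error is allowed, or if the interaction graph is planar and an exponentially small error is allowed.
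\end{abstract}

\section{Introduction}

Correlation inequalities are among the main tools for the rigorous study of ferromagnets. Each of them is a necessary condition for a list of numbers to be the correlations of a system with nonnegative couplings. It is natural to ask for a set of such conditions which is also sufficient.

For real couplings $J=(J_{ij})_{1\leq i<j\leq n}$, let $\mu_J$ be the probability measure on $\{-1,1\}^n$ given by
\[
\mu_J(\sigma)=\frac{1}{Z(J)}\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big).
\]
The system is a \textbf{ferromagnet} if all $J_{ij}\geq 0$. Its \textbf{correlation matrix} has entries $\langle\sigma_i\sigma_j\rangle_J$. Let $\F_n$ be the set of correlation matrices of ferromagnets on $n$ spins. The correlations are rational functions of the variables $e^{2J_{ij}}$. Hence, by the Tarski--Seidenberg theorem, $\F_n$ is described by a Boolean combination of finitely many polynomial inequalities.

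Griffiths \cite{gr} proved that $\langle\sigma_i\sigma_j\rangle\geq\langle\sigma_i\sigma_k\rangle\langle\sigma_k\sigma_j\rangle\geq0$ in every ferromagnet. Kelly and Sherman \cite{ks} generalized these inequalities, and in the appendix of their paper raised the problem of characterizing the correlations which come from ferromagnets; see also the introduction of \cite{gp}. Building on work of Lis \cite{lis}, Galashin and Pylyavskyy \cite{gp} solved the problem for the boundary spins of planar graphs in a disk. A symmetric matrix $C$ with unit diagonal is a limit of such boundary correlation matrices if and only if an explicit $n\times 2n$ matrix with entries $\pm C_{ij}$ has nonnegative maximal minors. These inequalities are exponentially many, but each has degree at most $n$ and can be checked in polynomial time.

We consider the problem on general graphs in its basic form, which is to describe $\F_n$: the interactions are between pairs, and the correlations of all pairs are given. We show that neither feature of the planar answer survives.

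We also use an approximate version of the problem. In the \textbf{gap problem}, one is given a rational matrix $C$ and a rational $\varepsilon\in(0,1)$. The answer must be ``yes'' if $C\in\F_n$, and ``no'' if the distance from $C$ to $\F_n$ in the maximum norm exceeds $\varepsilon$. Either answer is allowed in the remaining case.

\begin{theorem}\label{hard}
Deciding whether a rational matrix belongs to $\F_n$ is $\#\mathrm{P}$-hard under polynomial-time Turing reductions. So is the gap problem with $\varepsilon$ written in binary. Both statements remain true for matrices whose off-diagonal entries lie in $[0,1/n]$.
\end{theorem}

Suppose that $\F_n$ were cut out by inequalities indexed by words of polynomial length, and that one could check in polynomial time whether a given rational matrix satisfies a given inequality. Then membership in $\F_n$ would be in $\mathrm{coNP}$. By Theorem \ref{hard} and Toda's theorem $\mathrm{PH}\subseteq\mathrm{P}^{\#\mathrm{P}}$ \cite{to}, the polynomial hierarchy would collapse. The next obstruction needs no assumption from complexity theory.

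\begin{theorem}\label{degree}
Let $n\geq3$. Suppose that, in some neighborhood of the identity matrix, $\F_n$ is described by a Boolean combination of sign conditions on finitely many real polynomials in the off-diagonal entries. Then one of these polynomials has degree at least $3^{\lfloor (n-3)/2\rfloor}$.
\end{theorem}

Theorem \ref{hard} depends both on high accuracy and on the absence of planarity. For a graph $G$ on $n$ vertices, let $\F(G)\subseteq\F_n$ be the set of correlation matrices of ferromagnets whose couplings vanish off the edges of $G$. The gap problem for $\F(G)$ is defined as above, with $G$ part of the input. The following complement is obtained by combining known algorithms.

\begin{theorem}\label{easy}
The gap problem for $\F(G)$ can be solved
\begin{enumerate}
\item for all $G$, with probability at least $2/3$, in time polynomial in the input size and $1/\varepsilon$;
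\item for planar $G$, deterministically, in time polynomial in the input size and $\log(1/\varepsilon)$.
\end{enumerate}
\end{theorem}

Several related problems are known to be hard. Pitowsky \cite{pi} proved that it is NP-complete to recognize the pair correlations of \emph{arbitrary} distributions on binary variables. That difficulty is absent near the identity matrix, where every matrix is a correlation matrix (Lemma \ref{high}). Jerrum and Sinclair \cite{js} proved that the ferromagnetic partition function is $\#\mathrm{P}$-hard to compute exactly. Goldberg and Jerrum \cite{gj} proved the same for the sign of a correlation when negative couplings are allowed. In both results the couplings are the input.

The closest work is that of Montanari \cite{mo} and of Bresler, Gamarnik and Shah \cite{bgs}; see also Singh and Vishnoi \cite{sv}. They show that an algorithm which recovers the parameters of a model from its moments can be used to approximate the partition function. This gives hardness for antiferromagnetic and hard-core models. Step 2 below is a high-precision version of their idea. The new point is that a yes/no test for ferromagnetism already determines the values of the couplings.

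The proofs of Theorems \ref{hard} and \ref{degree} have three steps.

\textbf{Step 1}: We attach a new spin whose conditional mean is a linear function of $\sigma_i$ and $\sigma_j$. This is the decoration transformation \cite{fi1} run backwards. It lowers $J_{ij}$ by a prescribed amount, and the new correlation matrix is an explicit function of the old one. So we can compare $J_{ij}$ with any threshold while knowing only the correlations.

\textbf{Step 2}: Bisection then gives the couplings of a matrix to exponential accuracy. At high temperature the map from correlations to couplings is close to the identity, and we invert it by a contraction. This gives correlations and partition functions exactly, and hence the number of maximum cuts of a graph.

\textbf{Step 3}: We construct an affine family of correlation matrices on which $e^{-2J_{12}}$ is a product of $\lfloor(n-3)/2\rfloor$ cubic algebraic functions of independent variables. By Step 1, this product determines where the boundary of $\F_n$, continued analytically, meets an affine subspace. Counting its conjugates bounds the degree from below.

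We make no claim about two variants of the problem: the one in which arbitrarily many additional spins are left unobserved on a non-planar graph, and the one with many-body interactions.

Section 2 collects the properties of the map from couplings to correlations. Sections 3, 4 and 5 carry out Steps 1, 2 and 3. Section 6 proves Theorem \ref{easy}. The appendix extends the two main theorems to systems with external fields.

\section{Couplings and Correlations}

\subsection{The Correlation Map}

Put $N=\binom n2$, and for a pair $e=\{i,j\}$ put $\chi_e=\sigma_i\sigma_j$. We identify a symmetric matrix with unit diagonal with the vector in $\R^N$ of its entries above the diagonal. Thus the identity matrix is the vector $0$, and $C_{kk}$ always means $1$. We write $\|\cdot\|$ for the maximum norm on $\R^N$ and for the associated operator norm, and $|\cdot|$ for the Euclidean norm. The \textbf{correlation map} is
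\[
\Phi:\R^N\to\R^N,\qquad \Phi(J)_e=\langle\chi_e\rangle_J,
\]
so that $\F_n=\Phi([0,\infty)^N)$. The first lemma is a standard fact about exponential families.

\begin{lemma}\label{diffeo}
$\Phi$ is a real-analytic diffeomorphism from $\R^N$ onto an open set $\Omega_n$.
\end{lemma}
\begin{proof}
We have $\Phi=\nabla\log Z$, and
\begin{equation}\label{hess}
D\Phi(J)_{ef}=\langle\chi_e\chi_f\rangle_J-\langle\chi_e\rangle_J\langle\chi_f\rangle_J.
\end{equation}
The functions $1$ and $\chi_e$ are orthonormal under the uniform measure $\mu_0$, and $\mu_J$ has full support. Hence the covariance matrix (\ref{hess}) is positive definite. So $\log Z$ is strictly convex, and $\Phi$ is injective. The inverse function theorem gives the rest.
\end{proof}

Let $\Psi:\Omega_n\to\R^N$ be the inverse of $\Phi$. A matrix $C\in\Omega_n$ lies in $\F_n$ if and only if all coordinates of $\Psi(C)$ are nonnegative. In particular $\F_n$ is closed in $\Omega_n$. The proofs of Theorems \ref{hard} and \ref{degree} only use matrices in $\Omega_n$, so both theorems also hold for the closure of $\F_n$.

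\begin{lemma}\label{far}
Suppose that $\|J\|\leq1$, and that $J_e\leq-\delta$ for some pair $e$ and some $\delta>0$. Then $\|\Phi(J)-C\|\geq e^{-5N}\delta$ for every $C\in\F_n$.
\end{lemma}
\begin{proof}
Write $C=\Phi(J')$ with $J'\geq0$. Put $t=|J'-J|\geq\delta$ and $u=(J'-J)/t$, and let $f(s)=u\cdot\Phi(J+su)$. By (\ref{hess}), $f'(s)$ is the variance of $X=\sum_e u_e\chi_e$ under $\mu_{J+su}$. In particular $f'\geq0$. For $0\leq s\leq1$ we have $\|J+su\|\leq2$, so $\mu_{J+su}\geq e^{-4N}\mu_0$ pointwise. Therefore
\[
f'(s)=\min_c\,\langle(X-c)^2\rangle_{J+su}\geq e^{-4N}\min_c\,\langle(X-c)^2\rangle_0=e^{-4N}.
\]
Since $\delta\leq1$, we obtain $\sqrt N\,\|C-\Phi(J)\|\geq f(t)-f(0)\geq e^{-4N}\delta$. Finally $\sqrt N\leq e^N$.
\end{proof}

\subsection{High Temperature}

Throughout the paper,
\[
r=\frac{1}{40N^2}.
\]

\begin{lemma}\label{high}
If $\|J\|\leq r$, then
\begin{equation}\label{first}
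\|\Phi(J)-J\|\leq4N^2\|J\|^2.
\end{equation}
If $\|C\|\leq r/2$, then $C\in\Omega_n$ and $\|\Psi(C)\|\leq r$. If also $\|C'\|\leq r/2$, then
\begin{equation}\label{contract}
\|\Psi(C)-\Psi(C')-(C-C')\|\leq\tfrac19\|C-C'\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $\|J\|\leq r$ and put $x=N\|J\|\leq 1/40$. The density of $\mu_J$ with respect to $\mu_0$ lies in $[e^{-2x},e^{2x}]$. Hence $|\langle f\rangle_J-\langle f\rangle_0|\leq e^{2x}-1\leq3x$ whenever $|f|\leq1$. By (\ref{hess}), each entry of $D\Phi(J)-I$ has absolute value at most $3x+9x^2\leq4x$. So
\[
\|D\Phi(J)-I\|\leq4N^2\|J\|\leq\tfrac1{10}.
\]
Since $\Phi(0)=0$, this gives (\ref{first}). It also gives
\begin{equation}\label{tenth}
\|\Phi(J)-\Phi(J')-(J-J')\|\leq\tfrac1{10}\|J-J'\|\qquad\text{for }\|J\|,\|J'\|\leq r.
\end{equation}
If $\|C\|\leq r/2$, then $J\mapsto C+J-\Phi(J)$ is a contraction of the cube $\|J\|\leq r$ into itself. Its fixed point is $\Psi(C)$. Now apply (\ref{tenth}) to $J=\Psi(C)$ and $J'=\Psi(C')$. We get first $\|J-J'\|\leq\frac{10}9\|C-C'\|$, and then (\ref{contract}).
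\end{proof}

\section{Reverse Decoration}

Fix two spins $i\neq j$ and a number $a\in[0,1)$. For a symmetric matrix $C$ with unit diagonal, indexed by $\{1,\dots,n\}$, let $E_a^{ij}(C)$ be the symmetric matrix with unit diagonal, indexed by $\{0,1,\dots,n\}$, which extends $C$ by
\begin{equation}\label{extend}
C_{0k}=\frac a2\,(C_{ik}+C_{jk}),\qquad 1\leq k\leq n.
\end{equation}
Define
\[
K(a)=\tfrac12\operatorname{artanh}a,\qquad L(a)=-\tfrac14\log(1-a^2).
\]
Both functions vanish at $0$ and are strictly increasing.

\begin{proposition}\label{gadget}
Let $C=\Phi(J)$, with $J\in\R^N$ arbitrary. Then $E_a^{ij}(C)$ is the correlation matrix of the system on $n+1$ spins with couplings
\[
\tilde J_{0i}=\tilde J_{0j}=K(a),\qquad \tilde J_{ij}=J_{ij}-L(a),
\]
with $\tilde J_{0k}=0$ for $k\neq i,j$, and with all other couplings unchanged. In particular, if $C\in\F_n$, then
\[
E_a^{ij}(C)\in\F_{n+1}\quad\Longleftrightarrow\quad J_{ij}\geq L(a).
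\]
\end{proposition}
\begin{proof}
Write $K=K(a)$ and $L=L(a)$. Sample $\sigma_1,\dots,\sigma_n$ from $\mu_J$. Then sample $\sigma_0$ with conditional probability
\begin{equation}\label{cond}
\frac{\exp\big(K\sigma_0(\sigma_i+\sigma_j)\big)}{2\cosh\big(K(\sigma_i+\sigma_j)\big)}.
\end{equation}
The correlations among the old spins are still given by $C$. Since $\sigma_i+\sigma_j\in\{-2,0,2\}$ and $\tanh2K=a$, the conditional mean of $\sigma_0$ is $\frac a2(\sigma_i+\sigma_j)$. This gives (\ref{extend}).

Next, $\cosh 2K=(1-a^2)^{-1/2}=e^{2L}$, so that
\[
\cosh\big(K(\sigma_i+\sigma_j)\big)=\exp\big(L(1+\sigma_i\sigma_j)\big).
\]
Hence the product of $\mu_J$ and (\ref{cond}) is $\mu_{\tilde J}$. By Lemma \ref{diffeo}, no other couplings have the same correlation matrix. The last assertion follows.
\end{proof}

\section{Hardness of Recognition}

The purpose of this section is to prove Theorem \ref{hard}. An exact membership test solves the gap problem, so it suffices to treat the latter. We assume $n\geq4$. By an \textbf{oracle algorithm} we mean a deterministic algorithm which may ask questions of the gap problem for $\F_{n+1}$, about matrices with off-diagonal entries in $[0,1/(n+1)]$. It must be correct for all permitted answers.

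\begin{lemma}\label{backward}
Let $C\in\F_n$ be rational, with off-diagonal entries in $[0,r/2]$. An oracle algorithm can compute $\Psi(C)$ to within $2^{-b}$, in time polynomial in $b$ and the size of $C$.
\end{lemma}
\begin{proof}
Let $J=\Psi(C)$ and fix a pair $\{i,j\}$. By Lemma \ref{high}, all couplings lie in $[0,r]$. Put
\[
\delta=2^{-b-2},\qquad N'=\binom{n+1}2,\qquad \varepsilon=2^{-8N'}\delta<e^{-5N'}\delta.
\]
For a rational $a\in[0,1/N]$, ask the gap problem for $E_a^{ij}(C)$ and $\varepsilon$. The off-diagonal entries of this matrix lie in $[0,1/N]$, and $N\geq n+1$, so the question is allowed. Its couplings, given by Proposition \ref{gadget}, are at most $1$ in absolute value.

If the answer is ``no'', then $J_{ij}<L(a)$, by Proposition \ref{gadget}. If the answer is ``yes'', then $J_{ij}\geq L(a)-\delta$, by Lemma \ref{far}. So bisection maintains numbers $a_-<a_+$ such that
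\[
L(a_-)-\delta\leq J_{ij}<L(a_+).
\]
We may start from $a_-=0$ and $a_+=1/N$, because $L(1/N)\geq1/(4N^2)>r$. On $[0,1/N]$ the function $L$ is $1$-Lipschitz. After $b+2$ steps we have $a_+-a_-\leq\delta$, and hence $|J_{ij}-L(a_-)|\leq\delta$. It remains to evaluate $L(a_-)$ to within $\delta$, which takes polynomial time.
\end{proof}

\begin{lemma}\label{forward}
Suppose that all coordinates of $J$ lie in $[r/60,r/10]$, and that the numbers $x_e=e^{2J_e}$ are rational. Given $(x_e)$, an oracle algorithm can compute $\Phi(J)$ exactly in polynomial time.
\end{lemma}
\begin{proof}
Put $C^*=\Phi(J)$. By (\ref{first}), $\|C^*-J\|\leq r/1000$. Fix $\eta=2^{-b}\leq r/1000$. We compute vectors $C^0,C^1,\dots$, with entries in $\frac\eta4\mathbb{Z}$, such that
\begin{equation}\label{iterate}
\|C^0-J\|\leq\eta,\qquad \big\|C^{k+1}-\big(C^k-\Psi(C^k)+J\big)\big\|\leq\eta.
\end{equation}
We claim that this is possible, and that $\|C^k-C^*\|\leq r/500$ for every $k$.

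The bound holds for $k=0$. Assume that it holds for $k$. Then $\|C^k-J\|\leq3r/1000$, so the entries of $C^k$ lie in $[0,r/2]$. By (\ref{contract}),
\[
\|\Psi(C^k)-J\|\leq\frac{10}9\cdot\frac r{500}<\frac r{60}.
\]
Hence $C^k\in\F_n$, and Lemma \ref{backward} applies to $C^k$. Approximate $\Psi(C^k)$ and $J_e=\frac12\log x_e$ to within $\eta/4$, and round. This produces $C^{k+1}$ satisfying (\ref{iterate}). Since $J=\Psi(C^*)$, another use of (\ref{contract}) gives
\begin{equation}\label{error}
\|C^{k+1}-C^*\|\leq\tfrac19\|C^k-C^*\|+\eta.
\end{equation}
The right side is at most $r/500$, which proves the claim.

By (\ref{error}), $\|C^b-C^*\|\leq9^{-b}+\frac98\eta\leq3\cdot2^{-b}$. All iterates have $O(b)$ digits, so the running time is polynomial in $b$ and the input size.

Finally, let $q$ be a common denominator of the $x_e$. The probability $\mu_J(\sigma)$ is proportional to the integer $q^N\prod_{e:\chi_e(\sigma)=1}x_e$, which is at most $(2q)^N$. So each $C^*_e$ is rational, with denominator at most $D=2^n(2q)^N$. Choose $b$, of polynomial size, so that also $3\cdot2^{-b}<1/(2D^2)$. Then $C^*_e$ is the unique fraction with denominator at most $D$ within $3\cdot 2^{-b}$ of $C^b_e$. The continued fraction algorithm finds it in polynomial time.
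\end{proof}

We reduce from the following problem.

\begin{lemma}\label{maxcut}(Jerrum and Sinclair \cite{js})
It is $\#\mathrm{P}$-hard to compute the number of maximum cuts of a graph.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{hard}.}
Let $H$ be a graph on $\{1,\dots,n\}$. For positive weights $x=(x_e)$ on all $N$ pairs, put
\[
W(x)=\sum_\sigma\ \prod_{e:\chi_e(\sigma)=1}x_e.
\]
If $x'$ is obtained from $x$ by multiplying one weight $x_e$ by $\lambda$, then
\begin{equation}\label{ratio}
\frac{W(x')}{W(x)}=1+(\lambda-1)\,\frac{1+\Phi(J)_e}{2},\qquad\text{where }J=\tfrac12\log x.
\end{equation}
Let $w(p,\lambda)$ be the value of $W$ when $x_e=p\lambda$ on the edges of $H$ and $x_e=p$ on all other pairs. It is a polynomial of degree at most $N$ in each variable.

Put $\rho=r/20$, and let $p$ and $\lambda$ belong to the set
\[
S=\{1+\rho(1+k/N):0\leq k\leq N\}.
\]
Start from the constant weights $x_e=p$, for which
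\[
W(x)=\sum_{k=0}^n\binom nk p^{N-k(n-k)}.
\]
Multiply the weights of the edges of $H$ by $\lambda$, one at a time. At every stage the couplings lie in
\[
\big[\tfrac12\log(1+\rho),\ \log(1+2\rho)\big]\subseteq[\rho/3,2\rho]=[r/60,r/10].
\]
So Lemma \ref{forward} and (\ref{ratio}) give each successive ratio exactly, and their product gives $w(p,\lambda)$.

Interpolation on $S\times S$ now gives all coefficients of $w$. In $w(1,\lambda)$, the coefficient of $\lambda^k$ counts the configurations in which exactly $k$ edges of $H$ join equal spins. The lowest nonzero coefficient is therefore twice the number of maximum cuts of $H$. The theorem follows from Lemma \ref{maxcut}. $\Box$

\medskip
\noindent\textbf{Remark.} Every matrix submitted to the oracle is the correlation matrix of an Ising system in which all couplings, except one specified coupling, are known to be nonnegative.

\section{Degree of the Boundary}

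This section proves Theorem \ref{degree}. Put $m=\lfloor(n-3)/2\rfloor$, and let
\[
\Sigma=\Phi\big(\{J\in\R^N:J_{12}=0\}\big).
\]
The couplings other than $J_{12}$ may have either sign here.

\begin{lemma}\label{vanish}
Under the assumption of Theorem \ref{degree}, one of the polynomials in the description is nonzero and vanishes on all of $\Sigma$.
\end{lemma}
\begin{proof}
Let $U$ be an open neighborhood of $0$ on which the description is valid. We may discard zero polynomials; let $P_1,\dots,P_k$ be the others. At a point of $U$ where none of them vanishes, all their signs are locally constant. Such a point is not on the boundary of $\F_n$.

Consider the couplings $J$ with $J_{12}=0$, all other coordinates positive, and $\Phi(J)\in U$. They form a nonempty open subset of the hyperplane $\{J_{12}=0\}$. By Lemma \ref{diffeo}, their images lie on the boundary of $\F_n$. Hence $\prod_i P_i\circ\Phi$ vanishes on this subset. The factors are real-analytic on the hyperplane, which is connected. So one of them vanishes on the whole hyperplane.
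\end{proof}

We now construct a family of systems whose correlation matrices lie in an affine subspace. Let $\theta\in(0,1)$ be defined by $\theta/(1-\theta)=2^m$. Put
\[
I=\Big(\frac2{\sqrt3},\,2\Big),\qquad g(R)=\frac{(3R^2-4)\big(\theta+(1-\theta)R\big)}{8R(R-1)}.
\]
Take spins labeled $1,2,u_1,v_1,\dots,u_m,v_m$, and call $\{u_i,v_i\}$ the $i$-th \textbf{block}. For $d\in\R^m$, define the matrix $C(d)$ by
\begin{align*}
C_{12}&=2\theta-1,\\
C_{1w}=C_{2w}&=\theta/2&&\text{for $w$ in a block},\\
C_{ww'}&=\theta/4&&\text{for $w,w'$ in different blocks},\\
C_{u_iv_i}&=1-2d_i&&\text{for }1\leq i\leq m.
\end{align*}
If $n$ is even, add one more spin, uncorrelated with all the others. In both cases $C(d)$ has $n-1$ rows.

\begin{lemma}\label{family}
Let $R_1,\dots,R_m\in I$ and $d_i=g(R_i)$. Then $C(d)\in\Omega_{n-1}$, and its coupling $J_{12}$ satisfies
\[
e^{-2J_{12}}=\prod_{i=1}^m\frac{R_i}2.
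\]
\end{lemma}
\begin{proof}
For $R\in I$, put
\[
s=\frac{3R^2-4}{8(R-1)},\qquad z=\frac{\frac32R-s}{1-s}.
\]
We have $s>0$ because $R>2/\sqrt3$, and $s<1$ because $(3R-2)(R-2)<0$. Hence $z>1$. The definition of $s$ is equivalent to
\[
\big(\tfrac32R-s\big)\big(\tfrac12R-s\big)=(1-s)^2.
\]
So $(1-s)/z=\frac12R-s$, and
\begin{equation}\label{zid}
s+(1-s)\,\frac{z+z^{-1}}2=R,\qquad (1-s)\,\frac{z-z^{-1}}2=\frac R2.
\end{equation}

Let $\nu$ be the law on two spins $(\sigma_u,\sigma_v)$ which gives mass $(1-s)/2$ to each of $(+,+)$, $(-,-)$, and mass $s/2$ to each of $(+,-)$, $(-,+)$. Define
\begin{equation}\label{block}
\kappa_R(\sigma_u,\sigma_v\mid\sigma_1,\sigma_2)=\nu(\sigma_u,\sigma_v)\;z^{(\sigma_1+\sigma_2)(\sigma_u+\sigma_v)/4}\;R^{-(1+\sigma_1\sigma_2)/2}.
\end{equation}
If $\sigma_1\neq\sigma_2$, this is $\nu$. Then $\sigma_u$ and $\sigma_v$ have mean $0$, and they differ with probability $s$. If $\sigma_1=\sigma_2$, then (\ref{zid}) shows that $\kappa_R$ is again a probability measure. In this case $\sigma_u$ and $\sigma_v$ have mean $\sigma_1/2$, and they differ with probability $s/R$.

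Let $\sigma_1$ be uniform, and let $\sigma_2=\sigma_1$ with probability $\theta$. Given these two spins, sample the blocks independently, the $i$-th one from $\kappa_{R_i}$. If there is an extra spin, let it be uniform and independent of the others. The conditional means above give the first three lines in the definition of $C(d)$. The spins of a block with parameter $R$ differ with probability
\[
\theta\,\frac sR+(1-\theta)s=g(R),
\]
which gives the last line.

The logarithm of each factor in (\ref{block}) is a constant plus a linear combination of products of two spins. So the joint law is $\mu_J$ for some real couplings $J$. Collecting the factors which involve $\sigma_1\sigma_2$, we find
\[
e^{2J_{12}}=\frac{\theta}{1-\theta}\prod_{i=1}^m\frac1{R_i}=\prod_{i=1}^m\frac2{R_i}.\qedhere
\]
\end{proof}

Next we attach the spin $0$ as in Section 3, and put
\[
\ell(a,d)=E_a^{12}(C(d)).
\]
This is a matrix with $n$ rows. The new entries (\ref{extend}) do not involve $d$, so $\ell$ extends to an affine map $\R^{m+1}\to\R^N$. A polynomial which vanishes on $\Sigma$ might vanish on the whole image of $\ell$. The proof of the next lemma avoids this by a small translation.

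\begin{lemma}\label{restrict}
Let $m\geq1$, and let $P$ be a nonzero polynomial which vanishes on $\Sigma$. There is a nonzero polynomial $T(y,d)$, of degree at most $\deg P$ in $y$, such that
\begin{equation}\label{relation}
T\Big(\prod_{i=1}^m\frac{R_i^2}4,\ g(R_1),\dots,g(R_m)\Big)=0
\end{equation}
for all $R_1,\dots,R_m\in\mathbb{C}\setminus\{0,1\}$.
\end{lemma}
\begin{proof}
Choose $v\in\R^N$ at which the top-degree homogeneous part of $P$ is nonzero. Then $P(\ell(a,d)+tv)$ is a nonzero polynomial in $(a,d,t)$. Write
\begin{equation}\label{expand}
P(\ell(a,d)+tv)=t^k\big(Q(a,d)+t\,Q_1(a,d,t)\big),
\end{equation}
where $Q$ and $Q_1$ are polynomials and $Q\neq0$. Since $\ell$ is affine, $\deg Q\leq\deg P$.

Fix $R\in I^m$ and put $d_i=g(R_i)$. Define $a^*\in(0,1)$ by $1-(a^*)^2=\prod_iR_i^2/4$. By Lemma \ref{family}, the coupling $J_{12}$ of $C(d)$ equals $L(a^*)$. By Proposition \ref{gadget}, for $0\leq a<1$ we have $\ell(a,d)\in\Omega_n$ and
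\[
\Psi(\ell(a,d))_{12}=L(a^*)-L(a).
\]
This function of $a$ changes sign at $a^*$. Let $\tau>0$ be small. Since $\Omega_n$ is open and $\Psi$ is continuous, for all small $t$ the function $a\mapsto\Psi(\ell(a,d)+tv)_{12}$ is defined on $[a^*-\tau,a^*+\tau]$, and has opposite signs at the endpoints. Hence there are $t_j\downarrow0$ and $a_j\to a^*$ with $\ell(a_j,d)+t_jv\in\Sigma$. Substitute these values in (\ref{expand}), divide by $t_j^k$, and pass to the limit. We obtain $Q(a^*,d)=0$.

The polynomial $Q(a,d)Q(-a,d)$ is nonzero and even in $a$. So it equals $T(1-a^2,d)$ for a nonzero polynomial $T$, whose degree in the first variable is at most $\deg Q$. We have shown that (\ref{relation}) holds on $I^m$. Its left side is a rational function of $R$, so it vanishes wherever it is defined.
\end{proof}

\begin{lemma}\label{conjugates}
Every nonzero polynomial $T(y,d)$ satisfying (\ref{relation}) has degree at least $3^m$ in $y$.
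\end{lemma}
\begin{proof}
The numerator of $g$ is a cubic which vanishes neither at $0$ nor at $1$. So $g$ is a rational function of degree $3$, and its finite poles are exactly $0$ and $1$. Choose a disk $\Delta\subset\mathbb{C}$ containing no critical value of $g$. Over $\Delta$, the function $g$ has three distinct holomorphic inverse branches $\rho_1,\rho_2,\rho_3:\Delta\to\mathbb{C}\setminus\{0,1\}$. For $\alpha\in\{1,2,3\}^m$, put
\[
y_\alpha(d)=\prod_{i=1}^m\frac{\rho_{\alpha_i}(d_i)^2}4,\qquad d\in\Delta^m.
\]
By (\ref{relation}), $T(y_\alpha(d),d)=0$ for every $\alpha$.

We claim that the functions $y_\alpha$ are distinct. Suppose that $y_\alpha=y_\beta$ and $\alpha_i\neq\beta_i$. Vary $d_i$ and keep the other variables fixed. This shows that $(\rho_{\alpha_i}/\rho_{\beta_i})^2$ is constant on $\Delta$. So $\rho_{\alpha_i}=\lambda\rho_{\beta_i}$ for a constant $\lambda\neq0,1$. Then $g(\lambda R)=g(R)$ on an open set, and hence identically. But the finite poles of $g(\lambda R)$ are $0$ and $1/\lambda$, which is a contradiction.

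The differences $y_\alpha-y_\beta$ for $\alpha\neq\beta$, together with the leading coefficient of $T$ in $y$, are finitely many nonzero holomorphic functions on $\Delta^m$. Choose $d$ at which none of them vanishes. Then $T(\cdot,d)$ is a nonzero polynomial with $3^m$ distinct roots.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{degree}.}
Let $P$ be the polynomial given by Lemma \ref{vanish}. It is not constant, which settles the case $m=0$. For $m\geq1$, Lemmas \ref{restrict} and \ref{conjugates} give $\deg P\geq3^m$. $\Box$

\begin{example}(Three spins and five spins)
For three spins, a direct computation gives
\[
e^{4J_{12}}=\frac{(1+C_{12})^2-(C_{13}+C_{23})^2}{(1-C_{12})^2-(C_{13}-C_{23})^2}.
\]
Hence $J_{12}\geq0$ if and only if $C_{12}\geq C_{13}C_{23}$. So Griffiths' inequalities describe $\F_3$ inside $\Omega_3$.

For five spins we have $m=1$ and $\theta=2/3$. In the order $0,1,2,u_1,v_1$,
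\[
\ell(a,d)=\begin{pmatrix}
1&2a/3&2a/3&a/3&a/3\\
2a/3&1&1/3&1/3&1/3\\
2a/3&1/3&1&1/3&1/3\\
a/3&1/3&1/3&1&1-2d\\
a/3&1/3&1/3&1-2d&1
\end{pmatrix},\qquad d=\frac{(3R^2-4)(R+2)}{24R(R-1)}.
\]
Let $2/\sqrt3<R\leq4/3$, so that $s\leq1/2$, and let $0\leq a<1$. Then all couplings other than $J_{12}$ are nonnegative. The matrix belongs to $\F_5$ if and only if $a^2+R^2/4\leq1$.
\end{example}

\section{Approximate Recognition and Planar Graphs}

This section proves Theorem \ref{easy}. The test fits a ferromagnet to $C$ by maximum likelihood, which is a convex problem (see \cite{luz}), and compares the fitted correlations with $C$. If $\|C\|>1$ we may answer ``no'', so we assume $\|C\|\leq1$. Put $\delta=\varepsilon^2/16$, and let $B$ be the least positive integer with $2Ne^{-2B}\leq\delta$. Let $\mathcal{B}$ be the box of couplings which lie in $[0,B]$ on the edges of $G$ and vanish elsewhere. Define the convex function
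\[
\Lambda(J)=\log Z(J)-J\cdot C,\qquad\text{so that}\quad\nabla\Lambda(J)=\Phi(J)-C.
\]

\begin{lemma}\label{fit}
Suppose that $C\in\F(G)$, and that $\hat J\in\mathcal{B}$ satisfies $\Lambda(\hat J)\leq\min_{\mathcal B}\Lambda+\delta$. Then $\|\Phi(\hat J)-C\|\leq\varepsilon/2$.
\end{lemma}
\begin{proof}
Write $C=\Phi(J^*)$. For every $J$, the difference $\Lambda(J)-\Lambda(J^*)$ is the relative entropy $D(\mu_{J^*}\|\mu_J)$. Let $J'_e=\min(J^*_e,B)$, so that $J'\in\mathcal B$. Let $A$ be the event that $\chi_e=1$ for all $e$ with $J^*_e>B$.

Fix such a pair $e$. If its coupling in $J'$ is replaced by $0$, then $\langle\chi_e\rangle\geq0$, by Griffiths' inequality \cite{gr}. Restoring the coupling multiplies the odds of $\chi_e=-1$ by $e^{-2B}$. Hence $\mu_{J'}(A)\geq1-Ne^{-2B}$.

The density of $\mu_{J^*}$ with respect to $\mu_{J'}$ is proportional to $\exp\big(-\sum_e(J^*_e-J'_e)(1-\chi_e)\big)$. This function is at most $1$, and equals $1$ on $A$. So the density is at most $1/\mu_{J'}(A)$, and
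\[
D(\mu_{J^*}\|\mu_{J'})\leq-\log(1-Ne^{-2B})\leq\delta.
\]
It follows that $D(\mu_{J^*}\|\mu_{\hat J})\leq2\delta$. By Pinsker's inequality,
\[
\|\Phi(\hat J)-C\|\leq\sum_\sigma|\mu_{\hat J}(\sigma)-\mu_{J^*}(\sigma)|\leq2\sqrt\delta=\varepsilon/2.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{easy}.}
Find $\hat J\in\mathcal B$ which minimizes $\Lambda$ to within $\delta$. Estimate $\Phi(\hat J)$ to within $\varepsilon/4$, and answer ``yes'' if and only if the estimate is within $3\varepsilon/4$ of $C$. If $C\in\F(G)$, the answer is ``yes'', by Lemma \ref{fit}. If $C$ has distance greater than $\varepsilon$ from $\F(G)$, the answer is ``no'', because $\Phi(\hat J)\in\F(G)$. It remains to implement the two steps.

1. Jerrum and Sinclair \cite{js} give a randomized algorithm which approximates the partition function of any ferromagnet to relative error $\eta$, with failure probability $\gamma$, in time polynomial in the input size, $1/\eta$ and $\log(1/\gamma)$. By (\ref{ratio}) with $\lambda=2$, we can therefore estimate $\Phi(J)$, for $J\in\mathcal B$, to any inverse polynomial accuracy.

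Start at $J^0=0$, and let $J^{k+1}$ be the Euclidean projection of $J^k-\tau h^k$ on $\mathcal B$. Here $h^k$ is an estimate with $\|h^k-\nabla\Lambda(J^k)\|\leq\eta\leq1$, rounded to a fixed grid. For any $J\in\mathcal B$,
\[
|J^{k+1}-J|^2\leq|J^k-J|^2-2\tau\,h^k\cdot(J^k-J)+9N\tau^2.
\]
By convexity, $h^k\cdot(J^k-J)\geq\Lambda(J^k)-\Lambda(J)-\eta NB$. Sum over $0\leq k<M$, and let $\hat J$ be the average of $J^0,\dots,J^{M-1}$. We get
\[
\Lambda(\hat J)-\min_{\mathcal B}\Lambda\leq\frac{NB^2}{2\tau M}+\frac{9N\tau}2+\eta NB.
\]
The right side is at most $\delta$ for $\tau=\delta/(14N)$, $\eta=\delta/(3NB)$ and $M=\lceil3NB^2/(2\tau\delta)\rceil$. Only polynomially many estimates are needed, so we can make all of them correct with probability at least $2/3$.

2. For positive edge weights $t$, let $Y(t)$ be the sum of $\prod_{e\in A}t_e$ over the subgraphs $A$ of $G$ in which all degrees are even. For planar $G$, the Fisher correspondence \cite{fi2} and Kasteleyn's theorem \cite{ka} express $Y(t)$ as a Pfaffian. So it can be computed in polynomial time for rational $t$. With $t_e=\tanh J_e$, the high temperature expansion gives
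\[
Z(J)=2^n\,Y(t)\prod_e\cosh J_e,\qquad \langle\sigma_i\sigma_j\rangle_J=\frac{Y(t')}{Y(t)}\prod_{e\in\Gamma}t_e.
\]
Here $\Gamma$ is a path in $G$ from $i$ to $j$, and $t'$ is obtained from $t$ by inverting the weights on $\Gamma$; see \cite{mw} or \cite[Section 4]{li}. If there is no such path, the correlation is $0$.

The functions $\log Z$ and $\Phi_e$ are $1$-Lipschitz in each coupling. So we may replace any $J\in\mathcal B$ by nearby couplings for which $t$ is rational and positive on the edges of $G$. In this way $\Lambda$ and $\Phi$ can be evaluated on $\mathcal B$ to $b$ digits, in time polynomial in $b$, $B$ and the input size. Given such evaluations of a Lipschitz convex function on a box, the ellipsoid method \cite[Chapter 4]{gls} minimizes it to within $\delta$ in time polynomial in the same quantities and $\log(1/\delta)$. Since $B=O(\log(N/\varepsilon))$, this completes the proof. $\Box$

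\appendix
\section{External Fields}

Add a term $\sum_ih_i\sigma_i$ to the exponent in $\mu_J$, and record the magnetizations $M_i=\langle\sigma_i\rangle$ together with $C$. Let $\F_n^{\pm}$ be the set of pairs $(M,C)$ obtained from $J\geq0$ and arbitrary real $h$. Let $\F_n^{+}$ be the subset obtained from $h\geq0$.

\begin{corollary}
Theorems \ref{hard} and \ref{degree} hold for $\F_n^{+}$ and $\F_n^{\pm}$: exact membership is $\#\mathrm{P}$-hard, and every description by finitely many polynomial sign conditions uses a polynomial of degree at least $3^{\lfloor(n-3)/2\rfloor}$.
\end{corollary}
\begin{proof}
The proof of Lemma \ref{diffeo} shows that the map $(h,J)\mapsto(M,C)$ is injective. Reversing all spins shows that $(-h,J)$ is mapped to $(-M,C)$. Hence $M=0$ forces $h=0$. So each of the two sets meets the subspace $\{M=0\}$ exactly in $\{0\}\times\F_n$. A membership test restricts to this subspace. So does a description by polynomials, without any increase in degree.
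\end{proof}

\end{document}
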